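\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dict}{\mathbf{\Phi}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\LRIP}{\operatorname{LRIP}}
\newcommand{\sign}{\operatorname{sign}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Self-improving Bernstein inequalities and nonlinear\\ approximation with redundant dictionaries}
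\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gribonval and Nielsen proved that, for a dictionary with an upper frame bound, a Bernstein inequality in $\ell^\tau$ with $0<\tau\leq1$ identifies one approximation space with the space of vectors that have $\ell^\tau$ coefficients. We show that: a) for every $0<\tau<2$, the Bernstein inequality is necessary and sufficient for this identification on the whole Lorentz scale, weak $\ell^\tau$ included, and for $\tau<1$ no frame bound is needed; b) the exponents at which it holds form an open set, every open set occurs, and one representation of each vector is near optimal throughout a connected component; c) the Bernstein inequality at $\tau=1$ makes $\ell^1$ minimization near optimal in a window of exponents, whose width we determine up to a constant. For Gaussian dictionaries of redundancy $R$ and $\tau\leq 1$, we obtain constants that do not grow with $R$. In that setting $\ell^1$ minimization misses the least $\ell^\tau$ norm by a worst case factor of exact order $(\log eR)^{1/\tau-1}$, and a greedy correction removes this factor.

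\medskip\noindent\textbf{Keywords:} Bernstein inequality, approximation spaces, $\ell^1$ minimization, restricted isometry property, random dictionaries.
\end{abstract}

\section{Introduction}\label{sec:intro}
Many methods for compressing, denoising and acquiring signals assume that the data are sparse in a redundant dictionary. This can mean that a vector is well approximated by short expansions, or that it has one expansion with rapidly decaying coefficients. Gribonval and Nielsen \cite{GN13} gave a sufficient condition for the two meanings to agree, and we determine exactly when they do.

Throughout, $\cH$ is a real Hilbert space with norm $\|\cdot\|$, and $\dict=\{\phi_j\}$ is a finite or countable family of nonzero atoms in $\cH$. We write $\dict c=\sum_jc_j\phi_j$, let $\|c\|_0$ be the size of the support of $c$, and set
\[
\Sigma_k:=\{\dict c:\ \|c\|_0\leq k\},\qquad k\geq0 .
\]
We allow real values of $k$, so that $\Sigma_k=\{0\}$ for $k<1$.

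\subsection{Best $k$-term approximation}
Let $\sigma_k(f):=\inf_{g\in\Sigma_k}\|f-g\|$. For $s>0$ and $0<q\leq\infty$, the \emph{approximation space} $\cA^s_q(\dict)$ is defined by the (quasi-)norm
\[
\|f\|_{\cA^s_q}:=\|f\|+\big\|\big(2^{js}\sigma_{2^j}(f)\big)_{j\geq0}\big\|_q .
\]
In particular, $f\in\cA^s_\infty(\dict)$ means\footnote{We write $x\lesssim y$ for $x\leq Cy$, and $x\asymp y$ for $x\lesssim y\lesssim x$. Constants may depend on the exponents and on the constants in the hypotheses. They never depend on the vector, the number of terms or the dimension. The arrow $\hookrightarrow$ denotes a continuous embedding, and equality of spaces includes equivalence of norms.} that $\sigma_k(f)=O(k^{-s})$.

\subsection{Compressible representations}
Let $c_1^*\geq c_2^*\geq\dots$ be the magnitudes of the entries of $c$ in decreasing order. We use the Lorentz norms
\[
\|c\|_{p,q}:=\big\|\big(2^{j/p}c^*_{2^j}\big)_{j\geq0}\big\|_q .
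\]
Thus $\|c\|_{p,p}\asymp\|c\|_p$, and $q=\infty$ gives weak $\ell^p$. The \emph{sparsity space} $\ell^{p,q}(\dict)$ has the norm
\[
\|f\|_{\ell^{p,q}(\dict)}:=\inf\{\|c\|_{p,q}:\ \dict c=f\},
\]
and $\ell^p(\dict)$ is defined in the same way from $\|c\|_p$. The rate associated with $p$ is
\[
s(p):=1/p-1/2 .
\]

\subsection{Direct and inverse estimates}
Our standing assumption is that
\begin{equation}\label{eq:upper}
\|\dict c\|\leq b\,\|c\|_u\quad\text{for all }c\in\ell^u,\qquad\text{where }u=1\text{ or }u=2 .
\end{equation}
For $u=2$ this is an upper frame bound $B=b^2$. For $u=1$ it only says that the atoms are bounded. In both cases there is a well-known direct, or Jackson, estimate (see \cite{DT96,GN04}, or Lemma~\ref{le:approximants} below):
\begin{equation}\label{eq:jackson}
\|f\|_{\cA_q^{s(p)}}\lesssim\|f\|_{\ell^{p,q}(\dict)},\qquad 0<p<u,\quad 0<q\leq\infty .
\end{equation}
The matching inverse estimate is the \emph{Bernstein inequality}
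\begin{equation}\label{eq:bernstein}
\|f\|_{\ell^\tau(\dict)}\leq C_\tau\,k^{s(\tau)}\|f\|,\qquad f\in\Sigma_k,\quad k\geq1 .
\end{equation}
We denote by $\cE(\dict)$ the set of $\tau\in(0,u)$ for which it holds with some finite $C_\tau$.

Theorem~1.1 of \cite{GN13} states that if $u=2$, $\tau\leq1$ and $\tau\in\cE(\dict)$, then $\cA^{s(\tau)}_\tau(\dict)=\ell^\tau(\dict)$. Its proof sums a telescoping series with the $\tau$-triangle inequality. For $\tau>1$ that argument reaches only the smaller space $\cA_1^{s(\tau)}(\dict)$, and for no $\tau$ does it describe the vectors with $\sigma_k(f)=O(k^{-s(\tau)})$.

\subsection{Exactly when approximation spaces are sparsity spaces}
We say that a rule assigning to $f$ a representation $f=\dict c$ is \emph{near optimal at $(p,q)$} if
\begin{equation}\label{eq:nearopt}
\|c\|_{p,q}\asymp\|f\|_{\ell^{p,q}(\dict)}\asymp\|f\|_{\cA_q^{s(p)}} .
\end{equation}
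For $p<u$, by \eqref{eq:jackson}, this amounts to $\|c\|_{p,q}\lesssim\|f\|_{\cA_q^{s(p)}}$. Our main result is proved in Section~\ref{sec:self}.

\begin{theorem}\label{th:main}
Assume \eqref{eq:upper}, let $0<\tau<u$ and put $r=s(\tau)$. The following are equivalent.
\begin{itemize}
\item[(i)] The Bernstein inequality \eqref{eq:bernstein} holds.
\item[(ii)] $\cA^r_q(\dict)=\ell^{\tau,q}(\dict)$ for every $0<q\leq\infty$.
\item[(iii)] $\cA^r_{q_0}(\dict)\hookrightarrow\ell^{\tau,q_1}(\dict)$ for one pair $q_0,q_1\in(0,\infty]$ such that $q_0>1$ or $q_1<\infty$.
\end{itemize}
If they hold, then $\cA^{s(p)}_q(\dict)=\ell^{p,q}(\dict)$ for all $q$ and all $p$ in a neighborhood of $\tau$. The neighborhood depends only on $\tau,u,b,C_\tau$, and the constants depend only on these and on $p,q$. In particular $\cE(\dict)$ is open.

Moreover, let $U$ be a connected component of $\cE(\dict)$. Each $f\in\bigcup_{p\in U}\cA^{s(p)}_\infty(\dict)$ can be assigned a single representation which is near optimal at $(p,q)$ for all $p\in U$ and all $0<q\leq\infty$.
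\end{theorem}

Compared with \cite[Theorem 1.1]{GN13}, the range for frames grows from $\tau\leq1$ to $\tau<2$, and for $\tau<1$ the frame bound is no longer needed. The conclusion covers a two-parameter family of spaces. For instance, under \eqref{eq:bernstein} we have $\sigma_k(f)=O(k^{-r})$ if and only if $f=\dict c$ with $c_n^*=O(n^{-1/\tau})$.

Sparsity spaces are quotients of sequence spaces, and interpolation need not commute with quotients. This separates our problem from the one studied by Gulgowski, Kamont and Passenbrunner \cite{GKP23}. Their Bernstein inequality measures coefficients in a fixed greedy basis, and interpolation then settles the rates strictly below the Bernstein exponent. Once (ii) is known, its persistence near $\tau$ is in line with the stability of surjectivity on interpolation scales, see Kalton and Mitrea \cite[Theorem 2.3]{KM98}. Compatibility of solutions along an interval of parameters is known for invertible operators \cite{AKM20}. Here, however, $\dict$ has a kernel, and surjectivity is the property to be proved. We argue directly, borrowing an idea from Datko's theorem \cite{Da72}, by which a uniform integral bound on the orbits of an evolution forces exponential decay.

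\subsection{Ideal {\em vs} computable representations}
The introduction of \cite{GN13} ends with two questions. When can one efficiently compute a representation that is near optimal without knowing $\tau$ in advance? Can $\ell^1$ minimization do it? We call $\hat c$ a \emph{minimizer} for $f$ if it solves
\[
\min\|c\|_1\quad\text{subject to}\quad\dict c=f .
\]
Our first answer needs no incoherence or restricted isometry.

\begin{theorem}\label{th:l1}
Assume \eqref{eq:upper} with $u=2$ and \eqref{eq:bernstein} with $\tau=1$, and put $\Gamma:=bC_1$. Every $f\in\ell^1(\dict)$ has a minimizer, and any choice of minimizers is near optimal at $(p,q)$ whenever
\[
|1/p-1|<\gamma_0/\Gamma,\qquad0<q\leq\infty .
\]
Here $\gamma_0>0$ is an absolute constant.

The order $1/\Gamma$ is sharp. For each $0<\epsilon\leq1$ there is a frame with bounds $1$ and $2$, with $\cE(\dict)=(0,2)$ and $\Gamma\leq20/\epsilon$, in which the only minimizer for one of the atoms lies in no $\ell^p$ with $1/p\geq1+\epsilon$.
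\end{theorem}

Keeping the $k$ largest entries of a minimizer therefore attains the best approximation rate up to $1/2+\gamma_0/\Gamma$, beyond the rate $1/2$ that an $\ell^1$ bound provides.

\subsection{Null spaces and the set of Bernstein exponents}
A one-dimensional null space already shows the limits of Theorem~\ref{th:main}.

\begin{example}\label{ex:power}
Let $0<p<2$, $z=(j^{-1/p})_{j\geq1}$ and $g=z/\|z\|_2$. Let $\dict_p$ consist of $g$ and the canonical basis $\{e_j\}$ of $\ell^2$. Then $\cE(\dict_p)=(0,2)\setminus\{p\}$. Nevertheless $\cA_1^{s(p)}(\dict_p)\hookrightarrow\ell^{p,\infty}(\dict_p)$, so none of the pairs excluded from (iii) can be allowed.
\end{example}

\begin{theorem}\label{th:open}
A subset of $(0,2)$ equals $\cE(\dict)$ for some frame $\dict$ if and only if it is open. The frame can be chosen with unit norm atoms and frame bounds $1$ and $2$.
\end{theorem}

The restriction to one component in Theorem~\ref{th:main} is also necessary. If one rule is near optimal at $(p_0,p_0)$ and at $(p_1,p_1)$, then H\"older's inequality gives $[p_0,p_1]\subset\cE(\dict)$. Theorems~\ref{th:l1} and~\ref{th:open} and Example~\ref{ex:power} are proved in Section~\ref{sec:frames}.

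\subsection{The Restricted Isometry Property and random dictionaries}
As in \cite{GN13}, an $m\times N$ dictionary satisfies $\LRIP(k,\delta)$ if $\|\dict c\|^2\geq(1-\delta)\|c\|_2^2$ whenever $\|c\|_0\leq k$. Under the hypotheses of \cite[Theorem 1.4]{GN13}, the window of Theorem~\ref{th:l1} becomes the whole range of exponents.

\begin{theorem}\label{th:rip}
Let $\dict$ be an $m\times N$ frame with bounds $0<A\leq B$ that satisfies $\LRIP(\kappa N,\delta)$ for some $\delta<1$ and $0<\kappa<1$. Then any choice of minimizers is near optimal at $(p,q)$ for all $0<p<2$ and $0<q\leq\infty$. The constants depend only on $A,B,\kappa,\delta,p,q$.
\end{theorem}

This is a short consequence of the argument by which Wojtaszczyk \cite{Wo10} proved the stability of $\ell^1$ minimization, see also \cite[Chapter 11]{FR13}. Under restricted isometry conditions, near best $k$-term approximation is also available through Orthogonal Matching Pursuit \cite{Zh11,CDD17}.

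For Gaussian dictionaries, the constants in \cite[Theorem 1.5]{GN13} depend on the redundancy $R=N/m$. The Bernstein constant obtained there for $\tau\leq1$ grows like $R^{1/\tau-1}(\log R)^{s(\tau)}$. The next theorem gives the true dependence on large $R$.

\begin{theorem}\label{th:gauss}
Fix $R_0>1$. Let $\dict$ be an $m\times N$ matrix with independent $\mathcal N(0,1/m)$ entries, where $R_0\leq R=N/m\leq e^{m-1}$. The following statements hold with probability at least $1-4e^{-\gamma m}$, where $\gamma=\gamma(R_0)>0$. All constants depend only on $R_0$ and the exponents.
\begin{itemize}
\item[(a)] Two linear programs and $O(mN)$ greedy steps produce, for each $f\in\bR^m$, a representation $\tilde c$ with $\|\tilde c\|_{p,q}\lesssim\|f\|_{\cA^{s(p)}_q}$ for all $0<p<2$ and $0<q\leq\infty$. It satisfies \eqref{eq:nearopt} for $p<1$ and all $q$, and for $p=q=1$. In particular,
\[
\cA_\tau^{s(\tau)}(\dict)=\ell^\tau(\dict),\qquad0<\tau\leq1,\qquad\text{uniformly in $m$ and $R$.}
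\]
\item[(b)] For $1<\tau<2$ this uniformity fails:
\[
\sup_{f\neq0}\frac{\|f\|_{\cA_\tau^{s(\tau)}}}{\|f\|_{\ell^\tau(\dict)}}\asymp R^{1-1/\tau}(\log eR)^{1/2-1/\tau}.
\]
\item[(c)] Each $f$ has a unique minimizer $\hat c(f)$, and for $0<\tau\leq1$,
\[
\sup_{f\neq0}\frac{\|\hat c(f)\|_\tau}{\|f\|_{\ell^\tau(\dict)}}\asymp(\log eR)^{1/\tau-1}.
\]
\end{itemize}
\end{theorem}

Both theorems are proved in Section~\ref{sec:rip}. The probabilistic input is known: it consists of singular value bounds and the quotient property of Gaussian matrices \cite{Gl89,Wo10}. The $\ell^p$ quotient property for a fixed $p<1$ is due to Saab and Y{\i}lmaz \cite{SY10}. We use a constructive version that serves all $p$ at once.

\subsection{Conclusion and discussion}
For frames, the Bernstein inequality is the exact condition for approximation spaces to be sparsity spaces. Although it can be destroyed by an arbitrarily small perturbation of the dictionary \cite{GN13}, it always survives a small perturbation of the exponent. Theorems~\ref{th:l1}, \ref{th:rip} and~\ref{th:gauss} answer the two algorithmic questions of \cite{GN13} in the three settings of that paper: the Bernstein inequality, the restricted isometry property and Gaussian dictionaries.

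The representation in Theorem~\ref{th:main} is built from near best approximants, and we do not claim that it can be computed efficiently. We do not know whether $\cE(\dict)=(0,2)$ suffices for an efficient algorithm that is near optimal at every exponent. By Theorem~\ref{th:l1}, plain $\ell^1$ minimization is not such an algorithm.

\section{Self-improvement of Bernstein inequalities}\label{sec:self}
We write $T_kc$ for the sequence $c$ with its $k$ largest entries set to zero, ties being broken in a fixed way. We use the following standard facts.

The map $c\mapsto\|c\|_p^\theta$ is subadditive if $\theta\leq\min(1,p)$. By H\"older's inequality, $\|c\|_p\leq\|c\|_0^{1/p-1/p'}\|c\|_{p'}$ for $p\leq p'$, and a bound $\|c\|_p\leq Mk^{s(p)}$ that holds at two exponents holds between them. Finally, for $\eta,\theta>0$ and $0<q\leq\infty$ we have the discrete Hardy inequality
\begin{equation}\label{eq:hardy}
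\Big\|\Big(\Big[\sum_i\big(2^{-\eta|i-j|}|x_i|\big)^\theta\Big]^{1/\theta}\Big)_{j\in\bZ}\Big\|_q\lesssim\|x\|_q .
\end{equation}

\subsection{Sparse approximants}
The first lemma contains \eqref{eq:jackson} and also keeps track of the coefficients.

\begin{lemma}\label{le:approximants}
Assume \eqref{eq:upper}. For each $c\in\ell^u$ there are sequences $w_j=w_j(c)$, $j\in\bZ$, with $\|w_j\|_0\leq2^j$ and the following property. For $0<p<u$ and $0<q\leq\infty$, the numbers
\[
a_j:=2^{js(p)}\|\dict(c-w_j)\|+2^{j(1/p-1/u)}\|c-w_j\|_u
\]
satisfy $\|(a_j)_{j\in\bZ}\|_q\lesssim\|c\|_{p,q}$. Moreover $\|w_j\|_p\lesssim\|c\|_p$.
\end{lemma}

\begin{proof}
Put $w_j=0$ for $j\leq0$. For $j\geq1$ let $k=2^{j-1}$ and $t=T_kc$. There is a sequence $v$ with
\[
\|v\|_0\leq k,\qquad\|v\|_u\leq\|t\|_u,\qquad\|\dict(t-v)\|\leq b\,k^{-s(u)}\|t\|_u .
\]
If $u=2$ or $t=0$, take $v=0$. Otherwise we use Maurey's argument \cite{Pi81}. Let $v$ be the mean of $k$ independent random vectors, each equal to $\|t\|_1\sign(t_i)e_i$ with probability $|t_i|/\|t\|_1$. Then $\mathbb E\|\dict(t-v)\|^2\leq b^2\|t\|_1^2/k$, so some realization is suitable.

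Put $w_j=c-t+v$. Then $a_j\lesssim2^{j(1/p-1/u)}\|t\|_u$, and this also holds for $j\leq0$ with $t=c$. Since $\|t\|_u\leq\sum_{i\geq\max(j-1,0)}2^{i/u}c^*_{2^i}$, we obtain
\[
a_j\lesssim2^{j(1/p-1/u)}\|t\|_u\lesssim\sum_{i\geq0}2^{-|i-j|(1/p-1/u)}\,2^{i/p}c^*_{2^i},
\]
and \eqref{eq:hardy} applies. The same bound gives $\|v\|_p\leq k^{1/p-1/u}\|t\|_u\lesssim\|c\|_p$, which proves the last claim.
\end{proof}

\subsection{From one exponent to an interval}
For an interval $V\subset(0,u)$, we say that the \emph{simultaneous Bernstein inequality} $\SB(V)$ holds if there are finite constants $M(p)$ such that every $f\in\Sigma_k$, $k\geq1$, has one representation $f=\dict c$ with
\[
\|c\|_p\leq M(p)\,k^{s(p)}\|f\|\qquad\text{for all }p\in V .
\]
It suffices to check this when $k$ is a power of two and, if $V$ is compact, at the endpoints of $V$.

Fix $0<\tau<u$ and $r=s(\tau)$. For integers $L\geq1$ and $n\in\bZ$ define
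\[
\cP_n^L:=\Big\{\sum_{j=n}^{n+L-1}g_j:\ g_j\in\Sigma_{2^j},\ \|g_j\|\leq2^{-jr}\Big\}.
\]
For $f$ in this set, $\sigma_{2^l}(f)\leq\sum_{j\geq l}\|g_j\|$, and $g_j=0$ when $j<0$. Hence
\begin{equation}\label{eq:packet}
f\in\Sigma_{2^{n+L}},\qquad\|f\|\lesssim\min(1,2^{-nr}),\qquad\|f\|_{\cA^r_q}\lesssim L^{1/q},
\end{equation}
with constants independent of $n$ and $L$. The key step is to represent such a vector with $O(2^n)$ controlled coefficients, up to two small vectors of the same kind.

\begin{lemma}\label{le:split}
Assume (i) or (iii) of Theorem~\ref{th:main}. For each $\epsilon>0$ there are positive integers $L,\Lambda,M$ such that every $f\in\cP^L_n$, $n\in\bZ$, can be written
\[
f=\dict d+\epsilon f_-+\epsilon f_+,
\]
where $f_\pm\in\cP^L_{n_\pm}$, $|n_\pm-n|\leq\Lambda$, $\|d\|_0\leq M2^n$ and $\|d\|_u\leq M2^{-n(1/\tau-1/u)}$.
\end{lemma}

\begin{proof}
Let $f=\dict c$, and take $w_j$ and $a_j$ from Lemma~\ref{le:approximants} with $p=\tau$. For $i<n$ and $j\geq n+L$ write
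\begin{equation}\label{eq:three}
f=\dict(w_j-w_i)+\dict w_i+(f-\dict w_j).
\end{equation}
By \eqref{eq:packet} and the definition of $a_i,a_j$,
\begin{align*}
&\|w_j-w_i\|_0\leq2^{j+1},&&\|w_j-w_i\|_u\leq(a_i+a_j)\,2^{-i(1/\tau-1/u)},\\
&\dict w_i\in\Sigma_{2^i},&&\|\dict w_i\|\leq\big(a_i+C2^{-(n-i)r}\big)\,2^{-ir},\\
&f-\dict w_j\in\Sigma_{2^{j+1}},&&\|f-\dict w_j\|\leq2^ra_j\,2^{-(j+1)r}.
\end{align*}

Suppose first that (iii) holds with $q_1<\infty$, or that (i) holds, in which case we put $q_1=\tau$. Take $L=1$. By the hypothesis and \eqref{eq:packet} we can choose $c$ with $\|c\|_{\tau,q_1}\lesssim1$, so that $\sum_ja_j^{q_1}\leq C$. For any integer $h\geq1$ there are then $i\in[n-2h,n-h)$ and $j\in(n,n+h]$ with $a_i,a_j\leq(C/h)^{1/q_1}$. If $h$ is large enough in terms of $\epsilon$, the last two terms of \eqref{eq:three} lie in $\epsilon\cP^1_i$ and $\epsilon\cP^1_{j+1}$. We take $d=w_j-w_i$.

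Suppose now that (iii) holds with $q_1=\infty$ and $q_0>1$. By \eqref{eq:packet} we can choose $c$ so that $\sup_ja_j\leq CL^{1/q_0}$, with $C$ independent of $L$. Average \eqref{eq:three} over the $L$ pairs
\[
(i,j)=(n-L+l,\ n+L+l),\qquad0\leq l<L .
\]
The averages of the last two terms lie in $C'L^{1/q_0-1}\cP^L_{n-L}$ and $C'L^{1/q_0-1}\cP^L_{n+L+1}$. Choose $L$ with $C'L^{1/q_0-1}\leq\epsilon$, and let $d$ be the average of the sequences $w_j-w_i$.

In both cases $|i-n|$, $|j-n|$, $a_i$ and $a_j$ are bounded independently of $f$ and $n$, which gives $\Lambda$ and $M$.
\end{proof}

\begin{proposition}\label{pr:local}
If (i) or (iii) holds, then $\SB(V)$ holds on an open interval $V$ containing $\tau$. Under (i), the interval and the function $M(p)$ depend only on $\tau,u,b,C_\tau$.
\end{proposition}

\begin{proof}
Let $\theta=\tau/2<1$, define $\epsilon$ by $(2\epsilon)^\theta=1/4$, and take $L,\Lambda,M$ from Lemma~\ref{le:split}. Put
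\[
V:=\{p\in(\theta,u):\ |1/p-1/\tau|<1/\Lambda\}.
\]
Let $f\in\cP_n^L$. Apply the lemma to $f$, then to $f_-$ and $f_+$, and so on. After $T$ rounds,
\[
f=\dict\Big(\sum_{t=0}^{T-1}\epsilon^t\sum_{\nu=1}^{2^t}d_{t,\nu}\Big)+\epsilon^T\sum_{\nu=1}^{2^T}f_{T,\nu}.
\]
By \eqref{eq:packet} the last term has norm $\lesssim(2\epsilon)^T$, which tends to zero. Each $d_{t,\nu}$ comes from an element of some $\cP^L_{n'}$ with $|n'-n|\leq t\Lambda$. Thus, for $p\in V$,
\[
\|d_{t,\nu}\|_p\leq(M2^{n'})^{1/p-1/u}\,M2^{-n'(1/\tau-1/u)}\lesssim2^{n'(1/p-1/\tau)}\leq2^t\,2^{n(1/p-1/\tau)} .
\]
Since $\sum_t2^t(2\epsilon)^{t\theta}=2$, the series $c=\sum_{t,\nu}\epsilon^td_{t,\nu}$ converges in $\ell^p$ for every $p\in V$. It satisfies $\dict c=f$ and $\|c\|_p\lesssim2^{n(1/p-1/\tau)}$.

If $0\neq g\in\Sigma_{2^n}$, then $2^{-nr}g/\|g\|\in\cP^L_n$. As $r+1/p-1/\tau=s(p)$, rescaling gives $\SB(V)$.
\end{proof}

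\subsection{From an interval to a component}

\begin{proposition}\label{pr:global}
$\SB(U)$ holds for every connected component $U$ of $\cE(\dict)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:local}, $U$ is an open interval.

\emph{Step 1: compact subintervals.} By Proposition~\ref{pr:local} and compactness, it is enough to show that $\SB([p_0,p_2])$ and $\SB([p_1,p_3])$ imply $\SB([p_0,p_3])$ when $p_0<p_1<p_2<p_3<u$. Write $s_i=s(p_i)$, and let $f\in\Sigma_{2^n}$ with $\|f\|=1$.

Represent $f=\dict c$ by $\SB([p_1,p_3])$. For an integer $L\geq1$ put $w=w_{n+L}(c)$ and $g=f-\dict w\in\Sigma_{2^{n+L+1}}$. Represent $g=\dict c'$ by $\SB([p_0,p_2])$, and put $w'=w_n(c')$ and $f'=\dict w'\in\Sigma_{2^n}$. Lemma~\ref{le:approximants} gives, with constants independent of $L$,
\[
\|g\|\lesssim2^{-(n+L)s_1}\|c\|_{p_1}\lesssim2^{-Ls_1},\qquad
\|f'\|\lesssim\|g\|+2^{-ns_2}\|c'\|_{p_2}\lesssim2^{-L(s_1-s_2)}.
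\]
Since $s_1>s_2$, we can fix $L$ so that $\|f'\|\leq1/2$. Then $f=\dict(w+c'-w')+f'$.

We have $\|w\|_{p_3}\lesssim\|c\|_{p_3}\lesssim2^{ns_3}$, and hence $\|w\|_{p_0}\lesssim2^{ns_0}$ because $\|w\|_0\leq2^{n+L}$. Lemma~\ref{le:approximants} with $p=p_0$ gives $\|c'-w'\|_{p_0}\lesssim2^{ns_0}$ and $\|c'-w'\|_u\lesssim2^{ns(u)}$, and hence $\|c'-w'\|_{p_3}\lesssim2^{ns_3}$. So $w+c'-w'$ obeys the required bounds at $p_0$ and $p_3$. Repeating the construction on $f'$ and summing a geometric series proves $\SB([p_0,p_3])$.

\emph{Step 2: exhaustion.} Let $I_0,I_1,\dots$ be compact intervals with union $U$, each contained in the interior of the next. To a pair $(g,j)$ with $j\in\bZ$ and $g\in\Sigma_{2^j}$ we attach the weights $W_p(g,j):=2^{js(p)}\|g\|$. Note that $\|g\|\leq W_p(g,j)$, since $g=0$ if $j<0$.

At stage $t$ we split a pair as follows. Represent $g=\dict c$ by $\SB(I_{t+1})$, with $c=0$ if $g=0$. For an integer $L_t\geq1$ put $d=w_{j+L_t}(c)-w_{j-L_t}(c)$. Then $g=\dict d+g_-+g_+$, where the two new pairs are
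\[
(g_-,j_-)=\big(\dict w_{j-L_t}(c),\ j-L_t\big),\qquad(g_+,j_+)=\big(g-\dict w_{j+L_t}(c),\ j+L_t+1\big).
\]
Write $I_{t+1}=[p_0,p_1]$. By Lemma~\ref{le:approximants} there is $M_t\geq1$, independent of $L_t$, such that
\[
\|d\|_p\leq M_tW_p(g,j)\ \ (p\in I_t),\qquad\|g_-\|\leq M_t2^{L_ts(p_1)}\|g\|,\qquad\|g_+\|\leq M_t2^{-L_ts(p_0)}\|g\| .
\]
On $I_t$ both $s(p)-s(p_1)$ and $s(p_0)-s(p)$ are bounded below by a positive number. We can therefore fix $L_t$ so large that
\[
W_p(g_\pm,j_\pm)\leq2^{-(t+1)^2}M_{t+1}^{-1}\,W_p(g,j),\qquad p\in I_t .
\]
For arbitrary $p\in U$, the quantities $W_p(g_\pm,j_\pm)$ and $\|d\|_p$ are still at most $C(t,p)W_p(g,j)$. For $\|d\|_p$ this follows from $\|d\|_0\leq2^{j+L_t+1}$ and the bound $\|d\|_u\leq C(t)2^{js(u)}\|g\|$ given by Lemma~\ref{le:approximants}.

Now start from $(f,n)$ and split all $2^t$ pairs at stage $t=0,1,\dots$. Each $p\in U$ lies in $I_t$ for all but finitely many $t$. Hence every sequence $d$ produced at stage $t$ satisfies $\|d\|_p\leq C(p)2^{-t^2}W_p(f,n)$, and every pair entering that stage has $\|g\|\leq C(p)2^{-t^2}W_p(f,n)$. The sum of all the sequences $d$ thus converges in $\ell^p$, represents $f$, and has norm at most $M(p)W_p(f,n)$.
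\end{proof}

\subsection{From sparse vectors to approximation spaces}
It remains to apply the telescoping technique of DeVore and Popov \cite{DP88}, also used in \cite{GN13}, at two exponents at once.

\begin{lemma}\label{le:telescope}
Suppose that $\SB(V)$ holds on an open interval $V$. Then each $f\in\bigcup_{p\in V}\cA_\infty^{s(p)}(\dict)$ has a representation $c$ with $\|c\|_{p,q}\lesssim\|f\|_{\cA^{s(p)}_q}$ for all $p\in V$ and $0<q\leq\infty$.
\end{lemma}

\begin{proof}
Put $f_{-1}=0$, and for $j\geq0$ choose
\begin{equation}\label{eq:nearbest}
f_j\in\Sigma_{2^j}\quad\text{with}\quad\|f-f_j\|\leq\sigma_{2^j}(f)+2^{-j^2}\|f\| .
\end{equation}
Represent $g_j:=f_j-f_{j-1}\in\Sigma_{2^{j+1}}$ as $\dict c^j$ by $\SB(V)$. These choices do not involve $p$ or $q$.

Let $f\in\cA_q^{s(p)}(\dict)$ with $p\in V$, and put $x_j=2^{js(p)}\|g_j\|$, so that $\|x\|_q\lesssim\|f\|_{\cA_q^{s(p)}}$. Take $p_0<p<p_1$ in $V$. Then $\|c^j\|_{p_i}\lesssim2^{j(1/p_i-1/p)}x_j$. Hence $c:=\sum_jc^j$ converges in $\ell^{p_1}$, represents $f$, and has $c_1^*\leq\|c\|_{p_1}\lesssim\|x\|_\infty$. With $\theta=\min(1,p_0)$ and $\eta=\min_i|1/p_i-1/p|$, we have for $l\geq0$
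\begin{align*}
2^{l/p}c^*_{2^{l+1}}&\leq2^{l(1/p-1/p_0)}\Big\|\sum_{j\leq l}c^j\Big\|_{p_0}+2^{l(1/p-1/p_1)}\Big\|\sum_{j>l}c^j\Big\|_{p_1}\\
&\lesssim\Big[\sum_j\big(2^{-\eta|j-l|}x_j\big)^\theta\Big]^{1/\theta}.
\end{align*}
We conclude by \eqref{eq:hardy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Clearly (ii) implies (iii). By Proposition~\ref{pr:local}, each of (i) and (iii) gives $\SB(V)$ on an open interval $V\ni\tau$. This contains (i) and shows that $V\subset\cE(\dict)$. Together with Lemma~\ref{le:telescope} and \eqref{eq:jackson}, it gives $\cA_q^{s(p)}(\dict)=\ell^{p,q}(\dict)$ for all $p\in V$ and all $q$, with the stated dependence of the constants. In particular (ii) holds. The last assertion follows from Proposition~\ref{pr:global} and Lemma~\ref{le:telescope} with $V=U$.
\end{proof}

\begin{remark}
If $p\in\cE(\dict)$, the Jackson and Bernstein inequalities give $\cA_q^{\theta s(p)}(\dict)=(\cH,\ell^p(\dict))_{\theta,q}$ for $0<\theta<1$ \cite[Chapter 7, Theorem 9.1]{DL93}. Let $\tau<u$ satisfy $s(\tau)=\theta s(p)$. By Theorem~\ref{th:main}, the interpolation identity $(\cH,\ell^p(\dict))_{\theta,q}=\ell^{\tau,q}(\dict)$ holds if and only if $\tau\in\cE(\dict)$.
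\end{remark}

\section{Bernstein estimates and minimizers for frame dictionaries}\label{sec:frames}
In this section $u=2$. We first treat $\ell^1$ minimization, and then the examples with one-dimensional null spaces.

\subsection{Minimal $\ell^1$ representations in general dictionaries}
Every part of a minimizer is again a minimizer. This lets us bound its mass on a range of dyadic scales by two boundary terms and by approximation errors. We absorb the boundary terms with an exponential weight, as in the hole-filling method of elliptic regularity \cite{Wi71}.

\begin{proof}[Proof of Theorem~\ref{th:l1}]
For $g\in\cH$, the sequence $(\langle\phi_j,g\rangle)_j$ lies in $\ell^2\subset c_0$. The constraint $\dict c=f$ is therefore weak-$*$ closed in $\ell^1$, and minimizers exist. Also $\Gamma\geq1$, because $\|\phi_j\|\leq b\|\phi_j\|_{\ell^1(\dict)}\leq\Gamma\|\phi_j\|$.

Let $c$ be a minimizer for $f$. Its restriction $c_I$ to any index set satisfies
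\begin{equation}\label{eq:hereditary}
\|c_I\|_1=\|\dict c_I\|_{\ell^1(\dict)},
\end{equation}
since a better representation of $\dict c_I$, added to $c_{I^c}$, would improve on $c$.

For $j\geq0$, let $h_j$ consist of the $2^j-1$ largest entries of $c$. Put $f_0=0$, choose $f_j$ as in \eqref{eq:nearbest} for $j\geq1$, and set
\[
\mu_j:=\|h_{j+1}-h_j\|_1,\qquad y_j:=2^{j/2}\|c-h_j\|_2,\qquad x_j:=2^{j/2}\|f-f_j\| .
\]
For $j<0$ all these objects are defined to be zero. For $i\geq1$ we have $c^*_{2^i}\leq2^{1-i}\mu_{i-1}$, so that $\|h_{i+1}-h_i\|_2\leq2^{1-i/2}\mu_{i-1}$. Also $\|h_1\|_2=c_1^*=\mu_0$. Consequently
\begin{equation}\label{eq:ymu}
y_j\leq C\sum_i2^{-|i-j|/2}\mu_i
\end{equation}
with an absolute constant $C$.

For integers $i\leq j$ we have
\[
\dict(h_{j+1}-h_i)=(\dict h_{j+1}-f_{j+1})-(\dict h_i-f_i)+\sum_{l=i}^j(f_{l+1}-f_l).
\]
Here $\dict h_l-f_l\in\Sigma_{2^{l+1}}$ has norm at most $2^{-l/2}(by_l+x_l)$, and $f_{l+1}-f_l\in\Sigma_{2^{l+2}}$ has norm at most $2^{-l/2}(x_l+x_{l+1})$. By \eqref{eq:hereditary} and the Bernstein inequality,
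\[
\sum_{l=i}^j\mu_l\leq2\Gamma(y_i+y_{j+1})+6C_1\sum_{l=i}^{j+1}x_l .
\]
Fix $n\geq0$ and $0<\eta\leq1/4$. Take $i=n-t$ and $j=n+t$, multiply by $(1-2^{-\eta})2^{-\eta t}$, and sum over $t\geq0$. Since $1-2^{-\eta}\leq\eta$, this gives
\[
X:=\sum_l2^{-\eta|l-n|}\mu_l\leq4\Gamma\eta\sum_l2^{-\eta|l-n|}y_l+12C_1\sum_l2^{-\eta|l-n|}x_l .
\]
By \eqref{eq:ymu} and $\eta\leq1/4$, the sum involving $y_l$ is at most $C_0X$ for an absolute constant $C_0\geq1$. Put $\gamma_0=1/(8C_0)$ and $\eta=\gamma_0/\Gamma$. As $X\leq\|c\|_1<\infty$, the first term on the right can be absorbed, and
\[
\mu_n\leq X\leq24\,C_1\sum_l2^{-\eta|l-n|}x_l .
\]
Let $|1/p-1|<\eta$. We multiply by $2^{n(1/p-1)}$ and use $2^{l(1/p-1)}x_l=2^{ls(p)}\|f-f_l\|$ for $l\geq0$. Then \eqref{eq:hardy} yields
\[
\|c\|_{p,q}\lesssim\big\|\big(2^{n(1/p-1)}\mu_n\big)_{n\geq0}\big\|_q\lesssim\|f\|_{\cA_q^{s(p)}} .
\]

We turn to sharpness. Put $\lambda=2^{-\epsilon}$ and $\mu=(1-\lambda)/2$, so that $\epsilon/4\leq\mu\leq1/4$. On $\cH=\ell^2$ define
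\[
Se_j:=\tfrac\lambda2(e_{2j}+e_{2j+1}),\qquad\Psi:=\mu(I-S)^{-1},\qquad\dict:=\{e_j\}_{j\geq1}\cup\{\Psi e_j\}_{j\geq1}.
\]
Since $\|S\|\leq2^{-1/2}$, we have $\frac\mu2\|c\|_2\leq\|\Psi c\|_2\leq\|c\|_2$. Thus $\dict$ has frame bounds $1$ and $2$. Each $e_j=\mu^{-1}\Psi(I-S)e_j$ is a combination of three atoms $\Psi e_i$. Every $f\in\Sigma_k$ therefore equals $\Psi c$ with $\|c\|_0\leq3k$, and $\|c\|_\tau\leq(3k)^{s(\tau)}\,2\mu^{-1}\|f\|$. Hence $\cE(\dict)=(0,2)$ and $\Gamma\leq2\sqrt6/\mu\leq20/\epsilon$.

Let $f=\Psi e_1$, and note that $\|\Psi e_j\|_1=\mu/(1-\lambda)=1/2$ for all $j$. Any representation $f=x+\Psi y$ has
\[
\|x\|_1+\|y\|_1\geq\|f\|_1+\tfrac12\|y\|_1 ,
\]
so the only minimizer is $x=f$, $y=0$. For each $l\geq0$ it has $2^l$ entries equal to $\mu2^{-l(1+\epsilon)}$. It is thus not in $\ell^p$ when $1/p\geq1+\epsilon$.
\end{proof}

\subsection{One-dimensional null spaces and their direct sums}

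\begin{proof}[Justification of Example~\ref{ex:power}]
Let $0<\tau<2$ and $r=s(\tau)$. For later use we check that, when $\tau\neq p$, the Bernstein constant depends only on $\tau$ and on a lower bound for $|\tau-p|$.

Let $k\geq1$ be an integer. A vector $f\in\Sigma_k$ has the form $\lambda g+x$, with $x$ supported in a set $I$ of size $k$, and $\|f\|^2=\|f_I\|_2^2+\lambda^2\|g_{I^c}\|_2^2$. The set $J=\{1,\dots,2k\}\setminus I$ has at least $k$ elements, so
\begin{equation}\label{eq:zlower}
\|z_{I^c}\|_2\geq\|z_J\|_2\geq k^{1/2}(2k)^{-1/p}.
\end{equation}

If $\tau>p$, then $\|z_J\|_\tau\leq(2k)^r\|z_J\|_2$ and $\sum_{j>2k}z_j^\tau\leq(2k)^{1-\tau/p}/(\tau/p-1)$. With \eqref{eq:zlower} this gives $\|g_{I^c}\|_\tau\lesssim k^r\|g_{I^c}\|_2$. The expansion of $f$ in the canonical basis therefore satisfies $\|f\|_\tau\lesssim k^r\|f\|$.

If $\tau<p$, then $\|z_I\|_\tau^\tau\leq k^{1-\tau/p}/(1-\tau/p)$, so $\|g_I\|_\tau\lesssim k^r\|g_{I^c}\|_2$ by \eqref{eq:zlower}. It follows that $1\leq\|g_I\|_\tau+\|g_{I^c}\|_2\lesssim k^r\|g_{I^c}\|_2$. Hence both $|\lambda|$ and $\|x\|_\tau=\|f_I-\lambda g_I\|_\tau$ are $\lesssim k^r\|f\|$.

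If $\tau=p$, consider $f=\|z\|_2\,g-\sum_{j\leq k}z_je_j\in\Sigma_{k+1}$, which has norm $\lesssim k^{-r}$. Since $z\notin\ell^p$, this is its only representation with coefficients in $\ell^p$. Thus $\|f\|_{\ell^p(\dict_p)}\geq(\log k)^{1/p}$, and the Bernstein inequality fails.

Finally, keep $\tau=p$ and let $\|f\|_{\cA_1^r}\leq1$. By \eqref{eq:nearbest}, $f=\sum_jg_j$ with $g_j\in\Sigma_{2^{j+1}}$ and $\sum_j2^{jr}\|g_j\|\lesssim1$. Write $g_j=y^j+\lambda_jg_{I_j^c}$, where $y^j$ is supported in a set $I_j$ of size $2^{j+1}$. By \eqref{eq:zlower}, $|\lambda_j|\lesssim2^{jr}\|g_j\|$, so $\sum_j\lambda_jg_{I_j^c}$ is dominated entrywise by $Cz$. The sequence $y=\sum_jy^j$ satisfies $\|y\|_2\lesssim1$ and $\|T_{2^{j+2}}y\|_2\lesssim2^{-jr}$, whence $y_n^*\lesssim n^{-1/p}$. Thus $\|f\|_{p,\infty}\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:open}]
The set $\cE(\dict)$ is open by Theorem~\ref{th:main}. Conversely, let $G\subset(0,2)$ be open. If $G=(0,2)$, take an orthonormal basis. Otherwise let $\{p_n\}$ be a finite or countable dense subset of $(0,2)\setminus G$. Let $\dict$ be the union of the frames $\dict_{p_n}$, placed in the summands of an orthogonal direct sum of copies of $\ell^2$. It has unit norm atoms and frame bounds $1$ and $2$.

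If $\tau\in G$, then $\inf_n|\tau-p_n|>0$, so the frames $\dict_{p_n}$ have a common Bernstein constant. A vector $f\in\Sigma_k$ is an orthogonal sum of vectors $f_n$ using $k_n$ atoms of $\dict_{p_n}$, with $\sum_nk_n\leq k$. By H\"older's inequality,
\[
\|f\|^\tau_{\ell^\tau(\dict)}\lesssim\sum_nk_n^{1-\tau/2}\|f_n\|^\tau\leq k^{1-\tau/2}\|f\|^\tau .
\]
Thus $G\subset\cE(\dict)$. Projecting onto the $n$-th summand shows that $p_n\notin\cE(\dict)$. Being open, $\cE(\dict)$ avoids the closure of $\{p_n\}$, so it equals $G$.
\end{proof}

\section{Near optimal representations and the RIP}\label{sec:rip}
We treat Theorems~\ref{th:rip} and~\ref{th:gauss} together. Consider an $m\times N$ dictionary such that, for some $1\leq K\leq N$ and $D\geq1$, and for all $c\in\bR^N$ and $f\in\bR^m$,
\begin{align}
\|\dict c\|&\leq D\big(\|c\|_2+K^{-1/2}\|c\|_1\big),\label{eq:R1}\\
\|c\|_2&\leq D\big(\|\dict c\|+K^{-1/2}\|c\|_1\big),\label{eq:R2}\\
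\|f\|_{\ell^1(\dict)}&\leq DK^{1/2}\|f\| .\label{eq:Q}
\end{align}
The last condition is the \emph{quotient property}. The first two are standard consequences of restricted isometry. Indeed, suppose that $\alpha\|c\|_2\leq\|\dict c\|\leq\beta\|c\|_2$ whenever $\|c\|_0\leq k$, for an integer $k\geq1$. Cut an arbitrary $c$ into blocks of $k$ entries in decreasing order of magnitude. The $\ell^2$ norms of all blocks but the first add up to at most $k^{-1/2}\|c\|_1$, so
\begin{equation}\label{eq:blocks}
\|\dict c\|\leq\beta\big(\|c\|_2+k^{-1/2}\|c\|_1\big),\qquad\alpha\|c\|_2\leq\|\dict c\|+(\alpha+\beta)k^{-1/2}\|c\|_1 .
\end{equation}

In the next two lemmas we assume \eqref{eq:R1}--\eqref{eq:Q}, and constants depend only on $D$ and the exponents. The first one adapts the argument of \cite{Wo10}.

\begin{lemma}\label{le:head}
Let $\hat c$ be a minimizer for $f$. Put $k_0=\lfloor K/(16D^2)\rfloor$, $t=T_{k_0}\hat c$ and $h=\hat c-t$. For $0<p<2$ and $0<q\leq\infty$,
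\[
\|h\|_{p,q}+K^{s(p)}\big(\|t\|_2+K^{-1/2}\|t\|_1\big)\lesssim\|f\|_{\cA_q^{s(p)}} .
\]
\end{lemma}

\begin{proof}
Let $0\leq k\leq k_0$, let $x$ be supported in a set $I$ of size $k$, and put $e=f-\dict x$. By \eqref{eq:Q}, $e=\dict y$ with $\|y\|_1\leq DK^{1/2}\|e\|$. The vector $z=\hat c-x-y$ is in the kernel of $\dict$, so \eqref{eq:R2} gives $\|z_I\|_1\leq k^{1/2}\|z\|_2\leq\|z\|_1/4$. By minimality,
\[
\|x\|_1+\|y\|_1\geq\|\hat c\|_1\geq\|x\|_1-\|z_I\|_1+\|z_{I^c}\|_1-\|y\|_1\geq\|x\|_1+\tfrac12\|z\|_1-\|y\|_1 .
\]
Hence $\|\hat c-x\|_1\leq5\|y\|_1\lesssim K^{1/2}\|e\|$, and then $\|\hat c-x\|_2\lesssim\|e\|$ by \eqref{eq:R2}. Taking the infimum over $x$, we get
\[
\|T_k\hat c\|_2+K^{-1/2}\|T_k\hat c\|_1\lesssim\sigma_k(f),\qquad0\leq k\leq k_0 .
\]
The case $k=k_0$ gives the bound on $t$, because $k_0+1\asymp K$. It also follows that $h_1^*\lesssim\|f\|$ and $h^*_{2k}\leq k^{-1/2}\|T_k\hat c\|_2\lesssim k^{-1/2}\sigma_k(f)$ for $1\leq k\leq k_0$. Since $h^*_{2k}=0$ for larger $k$, the bound on $h$ follows.
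\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rip}]
We check \eqref{eq:R1}--\eqref{eq:Q} with $K=N$. The upper frame bound gives \eqref{eq:R1}. The canonical frame coefficients of $f$ have $\ell^2$ norm at most $A^{-1/2}\|f\|$, which gives \eqref{eq:Q}. If $\kappa N\geq1$, then \eqref{eq:R2} follows from \eqref{eq:blocks} with $k=\lfloor\kappa N\rfloor$. Otherwise it follows from $\|c\|_2\leq\|c\|_1\leq(\kappa N)^{-1/2}\|c\|_1$. Every $t\in\bR^N$ satisfies $\|t\|_{p,q}\lesssim N^{s(p)}\|t\|_2$, so Lemma~\ref{le:head} gives $\|\hat c\|_{p,q}\lesssim\|f\|_{\cA_q^{s(p)}}$.
\end{proof}

When $K$ is much smaller than $m$, the tail $t$ may be spread over too many entries. We then expand $\dict t$ again, by a variant of Matching Pursuit \cite{MZ93}.

\begin{lemma}\label{le:greedy}
For each $g\in\bR^m$, $O(KN)$ greedy steps and one linear program produce a representation $g=\dict c$ with
\[
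\|c\|_{p,q}\lesssim K^{s(p)}\|g\|,\qquad0<p<2,\quad0<q\leq\infty .
\]
Moreover, for all $f$ and all integers $k,n\geq0$,
\begin{equation}\label{eq:expdecay}
\sigma_{k+n}(f)\leq e^{-n/(8D^4K)}\sigma_k(f).
\end{equation}
\end{lemma}

\begin{proof}
Put $g_0=g$. Given $g_n$, let $\psi_n\in\{\pm\phi_j\}$ maximize $\langle g_n,\psi_n\rangle$, and set
\[
g_{n+1}=g_n-\alpha_n\psi_n,\qquad\alpha_n=\frac{\|g_n\|}{4D^3K^{1/2}} .
\]
By \eqref{eq:Q}, $\|g_n\|^2\leq DK^{1/2}\|g_n\|\langle g_n,\psi_n\rangle$. By \eqref{eq:R1}, $\|\psi_n\|\leq2D$. Expanding the square gives $\|g_{n+1}\|^2\leq(1-1/(4D^4K))\|g_n\|^2$, so that $\|g_n\|\leq e^{-n/(8D^4K)}\|g\|$. Applied to the residual of a $k$-term approximation, this proves \eqref{eq:expdecay}.

Stop after $\lceil8D^4KN\rceil$ steps, when the residual has norm at most $e^{-N}\|g\|$. Let $c$ be the sum of the greedy coefficients and a minimizer for that residual. For $p\leq1$,
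\[
\|c\|_p^p\leq\sum_n\alpha_n^p+\big(N^{1/p-1}DK^{1/2}e^{-N}\|g\|\big)^p\lesssim K^{1-p/2}\|g\|^p .
\]
The case $p=1$ and \eqref{eq:R2} give $\|c\|_2\lesssim\|g\|$. For any $p<2$, the bounds in $\ell^2$ and in $\ell^{p/2}$ yield
\[
c_n^*\lesssim K^{-1/2}\|g\|\,\min\big\{(K/n)^{1/2},(K/n)^{2/p}\big\},
\]
and the Lorentz estimate follows by summing two geometric series.
\end{proof}

For Gaussian dictionaries we take
\[
K:=\frac m{\log eR}\in[1,m],\qquad\omega(k):=\frac km\log\frac{eN}k .
\]
The following facts are verified in Appendix~\ref{app}.

\begin{lemma}\label{le:gauss}
In the setting of Theorem~\ref{th:gauss}, with probability at least $1-4e^{-\gamma m}$:
\begin{itemize}
\item[(1)] \eqref{eq:R1}--\eqref{eq:Q} hold with $D=D(R_0)$;
\item[(2)] $\|\dict c\|\leq\big(2+3\sqrt{\omega(k)}\big)\|c\|_2$ for all integers $1\leq k\leq N$ and all $c$ with $\|c\|_0\leq k$;
\item[(3)] $\dict$ has a lower frame bound $A\gtrsim R$;
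\item[(4)] any $m$ atoms are linearly independent, and no $v\in\bR^m$ has $|\langle v,\phi_j\rangle|=1$ for more than $m$ indices $j$;
\item[(5)] some unit vector $f$ has $\|f\|_{\cA_q^s}\gtrsim K^s$ for all $s$ and $q$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:gauss}]
We work on the event of Lemma~\ref{le:gauss}, and write $r=s(\tau)$.

\emph{Inverse estimate.} Split a minimizer as $\hat c=h+t$ by Lemma~\ref{le:head}. Let $\tilde c$ be the sum of $h$ and the representation of $\dict t$ given by Lemma~\ref{le:greedy}. By \eqref{eq:R1} and the two lemmas,
\[
\|\tilde c\|_{p,q}\lesssim\|h\|_{p,q}+K^{s(p)}\|\dict t\|\lesssim\|f\|_{\cA_q^{s(p)}},\qquad0<p<2 .
\]

\emph{Direct estimates.} For $p<1$ we apply \eqref{eq:jackson} with $u=1$ and $b=2D$. Let now $1\leq\tau<2$ and $f=\dict c$, and put $x_j=2^{j/\tau}c^*_{2^j}$. By \eqref{eq:expdecay}, the scales above $K$ are controlled by the last scale below $K$, so
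\[
\|f\|_{\cA^r_\tau}^\tau\lesssim\sum_{1\leq2^i\leq K}\big(2^{ir}\|\dict T_{2^i-1}c\|\big)^\tau .
\]
The entries of $c$ with rank in $[2^j,2^{j+1})$ form a block of $\ell^2$ norm at most $2^{-jr}x_j$. Therefore
\[
\|\dict T_{2^i-1}c\|\lesssim\sum_{j\geq i}2^{-jr}x_j+E .
\]
For $\tau=1$ we can take $E=K^{-1/2}\|c\|_1$, by \eqref{eq:R1}. For $\tau>1$ we apply (2) to each block and take
\[
E=m^{-1/2}\sum_{1\leq2^j\leq N}2^{j(1-1/\tau)}\sqrt{\log(eN/2^j)}\;x_j\lesssim m^{-1/2}N^{1-1/\tau}\|c\|_\tau .
\]
By \eqref{eq:hardy}, $\|f\|_{\cA_\tau^r}\lesssim\|c\|_\tau+K^rE$. For $\tau=1$ this completes (a). For $\tau>1$ it gives the upper bound in (b), since
\[
K^rm^{-1/2}N^{1-1/\tau}=R^{1-1/\tau}(\log eR)^{-r}\gtrsim1 .
\]

\emph{Lower bound in (b).} Take $f$ from (5). By (3), its canonical frame coefficients show that $\|f\|_{\ell^\tau(\dict)}\lesssim N^rR^{-1/2}$. The ratio in (b) is thus $\gtrsim(K/N)^rR^{1/2}=R^{1-1/\tau}(\log eR)^{-r}$.

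\emph{Proof of (c).} Let $P=\{v:\max_j|\langle v,\phi_j\rangle|\leq1\}$, which is a bounded polytope. By duality, for each $f$ there is $v\in P$ with $\langle v,f\rangle=\|f\|_{\ell^1(\dict)}$. Every minimizer is supported on the indices where $|\langle v,\phi_j\rangle|=1$. By (4), the minimizer is unique and has at most $m$ nonzero entries. For $\tau\leq1$, Lemma~\ref{le:head} and part (a) now give
\[
\|\hat c\|_\tau\lesssim\|h\|_\tau+m^{1/\tau-1}\|t\|_1\lesssim(m/K)^{1/\tau-1}\|f\|_{\cA^r_\tau}\lesssim(\log eR)^{1/\tau-1}\|f\|_{\ell^\tau(\dict)} .
\]
For the reverse bound let $v$ be a vertex of $P$. By (4), exactly $m$ indices satisfy $|\langle v,\phi_j\rangle|=1$. Put $c_j=\langle v,\phi_j\rangle/m$ on these indices and $c_j=0$ elsewhere, and let $f=\dict c$. Then $\langle v,f\rangle=1=\|c\|_1$, so $c=\hat c(f)$, and $\|c\|_\tau=m^{1/\tau-1}$. On the other hand, \eqref{eq:R1} gives $\|f\|\leq2DK^{-1/2}$, so $\|f\|_{\ell^\tau(\dict)}\lesssim K^{1/\tau-1}$ by Lemma~\ref{le:greedy}. The ratio is $\gtrsim(m/K)^{1/\tau-1}$, as claimed.
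\end{proof}

\appendix
\section{Proof of Lemma~\ref{le:gauss}}\label{app}
We use two published results.
\begin{itemize}
\item For an $n\times k$ matrix with independent $\mathcal N(0,1)$ entries and $t>0$, the largest singular value exceeds $\sqrt n+\sqrt k+t$ with probability at most $e^{-t^2/2}$. If $k\leq n$, the smallest one is below $\sqrt n-\sqrt k-t$ with probability at most $e^{-t^2/2}$ \cite[Theorem II.13]{DS01}.
\item There are absolute constants $D_0,\gamma_1>0$ such that, for $N\geq2m$, an $m\times N$ matrix with independent $\mathcal N(0,1/m)$ entries satisfies \eqref{eq:Q} with $K=m/\log(eN/m)$ and $D=D_0$, except with probability $e^{-\gamma_1m}$ \cite[Theorem 11.19]{FR13}.
\end{itemize}
For integers $1\leq k\leq N$ we have $\binom Nk\leq e^{m\omega(k)}$ and $k\leq m\omega(k)$. The function $\omega$ increases on $(0,N]$, and $\omega(\epsilon K)\leq\epsilon(2+\log(1/\epsilon))$ for $0<\epsilon\leq1$. Fix an absolute constant $\epsilon_0$ for which this bound is at most $1/100$, and put $k_1=\lfloor\epsilon_0K\rfloor$.

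For (2), apply the first result with $t=\sqrt m\,(1+2\sqrt{\omega(k)})$ to every set of $k$ columns of $\sqrt m\,\dict$. The total probability of failure is at most
\[
\sum_{k=1}^Ne^{m\omega(k)-m/2-2m\omega(k)}\leq e^{-m/2}\sum_{k\geq1}e^{-k}\leq e^{-m/2}.
\]

For (3), apply it to $\sqrt m\,\dict^T$ with $t=(\sqrt N-\sqrt m)/2$. This gives $\sqrt A\geq(\sqrt R-1)/2$, except with probability $\exp(-m(\sqrt{R_0}-1)^2/8)$.

For (1), condition \eqref{eq:Q} is the second result if $R\geq2$. If $R<2$, it follows from (3) and $\|f\|_{\ell^1(\dict)}\leq(N/A)^{1/2}\|f\|$, since then $N\leq4K$. If $k_1\geq1$, the first result with $t=0.4\sqrt m$ shows that every set of $k_1$ columns of $\dict$ has smallest singular value at least $1/2$, except with probability $e^{0.01m-0.08m}$. Then (2) and \eqref{eq:blocks} give \eqref{eq:R1} and \eqref{eq:R2}. If $k_1=0$, then $K<1/\epsilon_0$. In that case \eqref{eq:R2} follows from $\|c\|_2\leq\|c\|_1$, and \eqref{eq:R1} follows from (2) with $k=1$, because $\omega(1)\leq\omega(K)\leq2$.

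Statement (4) holds almost surely. Indeed, any $m$ atoms are almost surely independent, and together with a choice of signs they determine $v$. Each remaining atom then has probability zero of satisfying $|\langle v,\phi_j\rangle|=1$.

For (5), since $k_1+1\asymp K$, it suffices to find a unit vector with $\sigma_{k_1}(f)\geq1/4$. This is trivial if $k_1=0$. Suppose that $k_1\geq1$ and no such vector exists. In the span of each set of $k_1$ atoms, choose a $1/4$-net of the unit ball with at most $9^{k_1}$ points. The balls of radius $1/2$ around all these points cover the unit ball of $\bR^m$. Comparing volumes gives $2^m\leq9^{k_1}\binom N{k_1}\leq e^{0.04m}$, a contradiction. \qed

\begin{thebibliography}{99}
\bibitem{AKM20} I.~Asekritova, N.~Kruglyak and M.~Masty{\l}o. A unified approach to compatibility theorems on invertible interpolated operators. arXiv:2008.00449, 2020.
\bibitem{CDD17} A.~Cohen, W.~Dahmen and R.~DeVore. Orthogonal matching pursuit under the restricted isometry property. \emph{Constr. Approx.}, 45:113--127, 2017.
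\bibitem{Da72} R.~Datko. Uniform asymptotic stability of evolutionary processes in a Banach space. \emph{SIAM J. Math. Anal.}, 3:428--445, 1972.
\bibitem{DS01} K.~R. Davidson and S.~J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, pages 317--366. North-Holland, 2001.
\bibitem{DL93} R.~A. DeVore and G.~G. Lorentz. \emph{Constructive Approximation}. Springer, 1993.
\bibitem{DP88} R.~A. DeVore and V.~A. Popov. Interpolation spaces and nonlinear approximation. In \emph{Function Spaces and Applications}, Lecture Notes in Math. 1302, pages 191--205. Springer, 1988.
\bibitem{DT96} R.~A. DeVore and V.~N. Temlyakov. Some remarks on greedy algorithms. \emph{Adv. Comput. Math.}, 5:173--187, 1996.
\bibitem{FR13} S.~Foucart and H.~Rauhut. \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.
\bibitem{Gl89} E.~D. Gluskin. Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces. \emph{Math. USSR-Sb.}, 64:85--96, 1989.
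\bibitem{GN04} R.~Gribonval and M.~Nielsen. Nonlinear approximation with dictionaries. I. Direct estimates. \emph{J. Fourier Anal. Appl.}, 10:51--71, 2004.
\bibitem{GN13} R.~Gribonval and M.~Nielsen. The restricted isometry property meets nonlinear approximation with redundant frames. \emph{J. Approx. Theory}, 165:1--19, 2013. Theorem numbers refer to arXiv:1102.5324.
\bibitem{GKP23} J.~Gulgowski, A.~Kamont and M.~Passenbrunner. Properties of local orthonormal systems, Part II: Geometric characterization of Bernstein inequalities. arXiv:2304.05647, 2023.
\bibitem{KM98} N.~Kalton and M.~Mitrea. Stability results on interpolation scales of quasi-Banach spaces and applications. \emph{Trans. Amer. Math. Soc.}, 350:3903--3922, 1998.
\bibitem{MZ93} S.~Mallat and Z.~Zhang. Matching pursuits with time-frequency dictionaries. \emph{IEEE Trans. Signal Process.}, 41:3397--3415, 1993.
\bibitem{Pi81} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Exp.~5. \'Ecole Polytechnique, 1981.
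\bibitem{SY10} R.~Saab and \"O.~Y{\i}lmaz. Sparse recovery by non-convex optimization -- instance optimality. \emph{Appl. Comput. Harmon. Anal.}, 29:30--48, 2010.
\bibitem{Wi71} K.-O. Widman. H\"older continuity of solutions of elliptic systems. \emph{Manuscripta Math.}, 5:299--308, 1971.
\bibitem{Wo10} P.~Wojtaszczyk. Stability and instance optimality for Gaussian measurements in compressed sensing. \emph{Found. Comput. Math.}, 10:1--13, 2010.
\bibitem{Zh11} T.~Zhang. Sparse recovery with orthogonal matching pursuit under RIP. \emph{IEEE Trans. Inform. Theory}, 57:6215--6221, 2011.
\end{thebibliography}

\end{document}
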